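\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ochi}{\overline{\chi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Err}{Err}

\title[Ground states of large fermionic systems]{Existence of minimizers and liquid drop limit for large fermionic systems with a local nonlinearity}
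\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fermions in $\R^d$, $d\ge2$, bound by a local self-interaction which need not be concave. For the double-power nonlinearity (in particular the cubic--quintic one) and for saturable nonlinearities, at any fixed large coupling, we prove that a minimizer exists for every large enough number of particles. We compute the limiting energy per particle exactly, show that the next term is a surface energy, and prove that the density converges to a constant on a ball. For the double power, we obtain minimizers for every particle number $N\ge1$. The main tool is a Lieb--Thirring type inequality which has the semi-classical constant at one prescribed value of the density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and the main results}

The purpose of this paper is to show that a self-bound system of fermions has a ground state as soon as it contains enough particles, and to describe this ground state. For bosons, existence above a critical mass follows from a scaling argument \cite{LR,GLR}. The Pauli principle forbids this scaling, and for their concave model Gontier, Lahbabi and Rota Nodari \cite{GLR} obtain fermionic minimizers only along an unspecified infinite sequence of particle numbers.

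We work in dimension $d\ge2$. A \emph{state} is a self-adjoint operator $\gamma$ on $L^2(\R^d)$ with $0\le\gamma\le1$ and $\Tr((1-\Delta)\gamma)<\infty$. Its density is $\rho_\gamma$. As in \cite{GLR}, we study, for real $\lambda>0$,
\[
\boxed{\cE(\gamma):=\Tr(-\Delta\gamma)+\int_{\R^d}F(\rho_\gamma),\qquad I(\lambda):=\inf\{\cE(\gamma),\ \gamma\text{ a state},\ \Tr\gamma=\lambda\}.}
\]
The free Fermi gas of density $t$ has kinetic energy $Kt^{1+2/d}$ per unit volume, where $K:=\frac{4\pi^2d}{d+2}|B_1|^{-2/d}$ and $B_s$ is the open ball of radius $s$ centred at the origin. The lowest energy per particle of such a gas is
\begin{equation}\label{eq:e}
e:=\inf_{t>0}\Big(Kt^{2/d}+\frac{F(t)}t\Big).
\end{equation}
We take $F=\beta f$, where $\beta>0$ is a coupling constant and $f$ is one of the following functions.
\begin{enumerate}
\item[(a)] The double power $f(t)=t^p-t^q$ with $1<q<p$. The cubic--quintic model is $q=2$, $p=3$.
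\item[(b)] The saturable nonlinearity $f(t)=\log(1+t)-t$.
\item[(c)] The function given by $f(0)=f'(0)=0$ and $f''(t)=-q(q-1)\min\{t^{q-2},t^{r-2}\}$, with $q>1+\frac2d$ and $0<r<r_0$. Here $r_0\in(0,1)$ depends only on $d$ and is defined in Section~\ref{sec:examples}.
\end{enumerate}
The function in (c) is the function $F_1$ of \cite{GLR}, with a smaller exponent $r$ at infinity.

\begin{theorem}[Large systems]\label{th:large}
Let $F=\beta f$ with $f$ as in {\rm(a)}, {\rm(b)} or {\rm(c)}. For every large enough $\beta$, the infimum \eqref{eq:e} is negative and attained at a single point $\rho_0$, and the following holds, with $B_*$ the centred ball of volume $1/\rho_0$.
\begin{enumerate}
\item {\bf (Existence).} There is $\lambda_0$ such that, for all $\lambda\ge\lambda_0$, we have
\begin{equation}\label{eq:binding}
\forall M\in(0,\lambda),\qquad I(\lambda)<I(\lambda-M)+I(M),
\end{equation}
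and $I(\lambda)$ has a minimizer.
\item {\bf (Energy).} There is $\sigma>0$ such that, as $\lambda\to\infty$,
\[
\boxed{I(\lambda)=e\,\lambda+\sigma\Per(B_*)\,\lambda^{\frac{d-1}d}+o\big(\lambda^{\frac{d-1}d}\big).}
\]
\item {\bf (Shape).} For any choice of minimizers $\gamma_\lambda$, there are $x_\lambda\in\R^d$ such that $\rho_{\gamma_\lambda}(x_\lambda+\lambda^{1/d}\,\cdot)\to\rho_0\1_{B_*}$ in $L^1(\R^d)$ as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

The coupling is fixed in this statement. Thus \eqref{eq:e} is the exact energy per particle of the infinite system, and no crystal does better than the uniform gas. For the double power we can also treat all the remaining masses, which gives the fermionic counterpart of the existence theorem of Lewin and Rota Nodari \cite{LR}.

\begin{theorem}[Double power, all masses]\label{th:all}
Let $F(t)=\beta(t^p-t^q)$ with $1<q<p$. For every large enough $\beta$, the problem $I(\lambda)$ has a minimizer for all $\lambda\ge1$. If $q>1+\frac2d$, there is $\lambda_c\in(0,1)$ such that $I(\lambda)$ has a minimizer if and only if $\lambda\ge\lambda_c$.
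\end{theorem}

Both results rest on a lower bound for the kinetic energy. Lieb and Thirring \cite{LT} conjectured that, for $d\ge3$, all states satisfy
\begin{equation}\label{eq:LT}
\Tr(-\Delta\gamma)\ge K\int_{\R^d}\rho_\gamma^{1+2/d}.
\end{equation}
We prove an inequality whose integrand is tangent to the conjectured one both at $0$ and at a density $\rho_0$ of our choice. Given $\rho_0>0$, we write the tangent line and the remainder as
\[
\ell(t):=\mu t-P_0,\qquad \cR(t):=Kt^{1+2/d}-\ell(t)\ge0,\qquad\text{with}\quad\mu:=\tfrac{d+2}dK\rho_0^{2/d},\quad P_0:=\tfrac2dK\rho_0^{1+2/d}.
\]

\begin{theorem}[Kinetic inequality]\label{th:kinetic}
Let $d\ge2$. There are $c_0\in(0,1)$ and $\delta\in(0,\exp(-d))$, depending only on $d$, such that for all $\rho_0>0$ and all states $\gamma$ with density $\rho$,
\[
\boxed{\Tr(-\Delta\gamma)\ge\int_{\{\rho>\delta\rho_0\}}\big(\ell(\rho)+c_0\cR(\rho)\big)+c_0\int_{\{\delta\rho_0<\rho<\rho_0/4\}}|\nabla\sqrt\rho|^2.}
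\]
\end{theorem}

The rest of the proof of Theorem~\ref{th:large} uses few properties of $F$. Set
\[
V(t):=F(t)-et,\qquad w(t):=Kt^{1+2/d}+V(t)\ge0,\qquad\cG(\gamma):=\cE(\gamma)-e\Tr\gamma .
\]
We say that $F$ is \emph{of liquid type} if the two following conditions hold.
\begin{enumerate}
\item[(A)] $F\in C^1([0,\infty))\cap C^2((0,\infty))$ and $F(0)=F'(0)=0$. The infimum \eqref{eq:e} is negative and attained at a single point $\rho_0$. Moreover $w''(\rho_0)>0$ and $\liminf_{t\to\infty}t^{-2/d}w'(t)>0$.
\item[(L)] There is $\kappa>0$ such that $\cG(\gamma)\ge\kappa\int w(\rho_\gamma)$ for all states $\gamma$.
\end{enumerate}

\begin{theorem}[General nonlinearities]\label{th:general}
The conclusions {\rm(1)}--{\rm(3)} of Theorem~\ref{th:large} hold for every $F$ of liquid type.
\end{theorem}

\begin{corollary}\label{cor:LT}
Assume that \eqref{eq:LT} holds in dimension $d$. Then {\rm(1)}--{\rm(3)} hold for $F(t)=-t^p/p$ with $1<p<1+\frac2d$. They also hold for the functions $F_\alpha$ of \cite{GLR}, for all $1<r<1+\frac2d<q$ and all $\alpha$ above the threshold $\alpha_c^{(\infty)}$ defined there.
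\end{corollary}

Theorems~\ref{th:large}--\ref{th:general} are unconditional, whereas Corollary~\ref{cor:LT} is not: our constants $c_0$ and $\delta$ are too small to give (L) for a pure power, or for $F_\alpha$ with $r>1$. We do not address the strict monotonicity of the thresholds $\alpha_c^{(N)}$ conjectured in \cite{GLR}.

\subsection{What is known for fermionic nonlinear Schr\"odinger equations}
~

\underline{For concave nonlinearities}, it suffices to check \eqref{eq:binding} for integers when $\lambda\in\N$ \cite{Lew}. For $F(t)=-t^p/p$, Gontier, Lewin and Nazar \cite{GLN} proved these inequalities for all $N$ when $p$ is close enough to $1$, and for infinitely many $N$ when $p<\min\{2,1+\frac2d\}$. They conjectured them for all $N$ in the latter range. They also observed that \eqref{eq:LT} implies $I(N)/N\to e$, and predicted that the density then becomes constant. In \cite{GLR}, existence for infinitely many $N$ is proved for $F_\alpha$ with $q<2$. These proofs use the exponentially small attraction between two distant clusters. They need an exponent smaller than $2$ at the origin, which excludes a cubic term in the equation.

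\underline{For non-concave nonlinearities}, the reduction to integers is lost, and this is why a concave function replaces the double power in \cite{GLR}. The cubic--quintic functional is the simplest energy of Skyrme type in nuclear physics; see Gogny and Lions \cite{GL} for the variational theory of such models. We are not aware of an earlier proof of \eqref{eq:binding} for all large $\lambda$ in this setting. The expansion in Theorem~\ref{th:large} consists of the volume and surface terms of the Bethe--Weizs\"acker formula, which physicists extract numerically from mean-field models \cite{RBNV}.

\underline{For the kinetic energy}, the sharp Lieb--Thirring constant was recently found in dimension one \cite{RS}, where it differs from $K$. Two bounds which are exact for the Fermi gas are close to Theorem~\ref{th:kinetic}. The Berezin--Li--Yau inequality \cite{Ber,LY} reads $\Tr(-\Delta\gamma)\ge\int_{\{\rho>0\}}\ell(\rho)$, and is empty when $\rho>0$ everywhere. The inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS} has the remainder $c\,\cR(\rho)$, but it concerns perturbations of an infinite Fermi sea and is not exact in the vacuum. A drop contains both phases, so we need a bound which is exact in both.

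\subsection{Idea of the proof}

In Section~\ref{sec:kinetic}, we adapt the method of \cite{FLLS} to show that the deficit in the Berezin--Li--Yau inequality controls $\rho-\rho_0$. A general state is then truncated at low density, and this deficit pays for the truncation. In Sections~\ref{sec:general} and~\ref{sec:surface} we prove that $\cG$ behaves like a multiple of the perimeter on large scales. This follows the pattern of the theory of phase transitions \cite{Mod,AB}, with the blow-up method of \cite{FM}.

The expansion of the energy gives \eqref{eq:binding} only when $M$ is comparable to $\lambda$. In Section~\ref{sec:existence} we treat smaller $M$ by putting the additional particles \emph{into} the drop, so no tunnelling estimate is needed. A bounded number of particles is dissolved in the bulk. A larger number is used to fill up a ball which the drop occupies by half, and this creates less surface than a separate droplet would. In Section~\ref{sec:all} we make the argument uniform in $\beta$ for the double power. It then reaches masses below $1$, where the Pauli principle plays no role.

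\section{The kinetic inequality}\label{sec:kinetic}

For $\gamma=\sum_j|u_j\rangle\langle u_j|$ we set $\tau_\gamma:=\sum_j|\nabla u_j|^2$. Then $|\nabla\sqrt{\rho_\gamma}|^2\le\tau_\gamma$. For a real function $\chi$ which is bounded together with its first two derivatives, an integration by parts gives
\begin{equation}\label{eq:IMS}
\int\tau_{\chi\gamma\chi}=\int\chi^2\tau_\gamma-\int\rho_\gamma\,\chi\Delta\chi .
\end{equation}
The Fermi sea $\Pi:=\1(-\Delta\le\mu)$ has $\rho_\Pi=\rho_0$ and $\tau_\Pi=K\rho_0^{1+2/d}$. We denote by $\epsilon_\pm\ge0$ the positive and negative parts of $-\Delta-\mu$. The operator $\epsilon_-$ has constant density $P_0$. Hence, if $|\Omega|<\infty$ and $\gamma\le\1_\Omega$,
\begin{equation}\label{eq:D}
\cD(\gamma,\Omega):=\Tr(-\Delta\gamma)-\int_\Omega\ell(\rho_\gamma)=\Tr(\epsilon_+\gamma)+\Tr\big(\epsilon_-(\1_\Omega-\gamma)\big),
\end{equation}
and both terms on the right are non-negative. Until Section~\ref{sec:examples}, the constants $c,C>0$ depend only on $d$.

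\subsection{States supported in a set of finite measure}

\begin{lemma}[Stability of the density]\label{lem:stability}
If $|\Omega|<\infty$ and $\gamma\le\1_\Omega$ is a state, then $\int_\Omega\cR(\rho_\gamma)\le C\,\cD(\gamma,\Omega)$.
\end{lemma}

\begin{proof}
By scaling, we take $\mu=1$. Let $\cD:=\cD(\gamma,\Omega)$ and $\omega:=\1_\Omega-\gamma$, so that $0\le\omega\le1$. We set
\[
X:=\Pi^\perp\gamma\Pi,\qquad Y:=\Pi^\perp\omega\Pi,\qquad Z:=X+Y=\Pi^\perp\1_\Omega\Pi .
\]
Splitting $\gamma$ into four blocks, we get
\begin{equation}\label{eq:blocks}
\rho_\gamma-\rho_0\1_\Omega=\big(\rho_{\Pi\1_\Omega\Pi}-\rho_0\1_\Omega\big)+2\operatorname{Re}\rho_X+\rho_{\Pi^\perp\gamma\Pi^\perp}-\rho_{\Pi\omega\Pi}.
\end{equation}

\underline{The first term.} In Fourier space, the kernels of $X,Y,Z$ live on the pairs $(k+\xi,k)$ with $k\in E_\xi:=\{k:|k|<1<|k+\xi|\}$. For such a pair, let $a:=|k+\xi|^2-1$ and $b:=1-|k|^2$. Since $\gamma^2\le\gamma$ and $\omega^2\le\omega$, \eqref{eq:D} gives
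\begin{equation}\label{eq:XY}
\iint\frac{ab}{a+b}|Z|^2\le\iint\big(a|X|^2+b|Y|^2\big)\le\cD .
\end{equation}
Let $s:=\min\{|\xi|,1\}$. The set of $k$ with $k\cdot\xi\ge|\xi|/2$ and $s/4\le b\le s/2$ has measure at least $cs$, and $a\ge s/2$ there. So $\int_{E_\xi}\frac{ab}{a+b}\rd k\ge cs^2$. Now $Z(k+\xi,k)=(2\pi)^{-d/2}\widehat{\1_\Omega}(\xi)$ does not depend on $k\in E_\xi$, and therefore
\begin{equation}\label{eq:perim}
\int_{\R^d}\min\{|\xi|^2,1\}\,|\widehat{\1_\Omega}(\xi)|^2\,\rd\xi\le C\cD .
\end{equation}
The first term in \eqref{eq:blocks} has Fourier transform $-(2\pi)^{-d}|E_\xi|\,\widehat{\1_\Omega}(\xi)$, and $|E_\xi|\le Cs$. Its squared $L^2$ norm is thus at most $C\cD$.

\underline{The second term.} On $E_\xi$ we have $b\le3s$, so $\iint b|Z|^2\le C\cD$ by \eqref{eq:perim}. With $X=Z-Y$ and \eqref{eq:XY}, this gives $\iint(a+b)|X|^2\le C\cD$. Since $\widehat{\rho_X}(\xi)=(2\pi)^{-d/2}\int_{E_\xi}X(k+\xi,k)\,\rd k$, the Cauchy--Schwarz inequality yields
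\[
\|\rho_X\|_2^2\le C\cD\,\sup_\xi\int_{E_\xi}\frac{\rd k}{a+b}.
\]
To bound this Lindhard integral, we first integrate in the direction of $\xi$, and then set $y=(1-|k_\perp|^2)^{1/2}$. We find
\[
\int_{E_\xi}\frac{\rd k}{a+b}=C\int_0^1\Lambda\Big(\frac{|\xi|}{2y}\Big)(1-y^2)^{\frac{d-3}2}\,\rd y,\qquad\Lambda(x):=\frac1x\log\frac{1+x}{|1-x|}.
\]
The function $\Lambda$ is bounded outside $(\frac12,2)$ and has a logarithmic singularity at $1$. So the first factor is bounded in $L^3(0,1)$, uniformly in $\xi$. The second one belongs to $L^{3/2}(0,1)$, as $d\ge2$. Hence $\|\rho_X\|_2^2\le C\cD$.

\underline{The last two terms.} We use Rumin's argument \cite{Rum}. Let $A$ be $\Pi^\perp\gamma\Pi^\perp$ or $\Pi\omega\Pi$, and let $\Theta_t:=\1(|\Delta+1|>t)$. As $0\le A\le1$, the density of $\Theta_t^\perp A\Theta_t^\perp$ is at most that of $\Theta_t^\perp$, which is at most $C(t+t^{d/2})$. By \eqref{eq:D} and the triangle inequality,
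\[
\cD\ge\int_0^\infty\Tr(\Theta_tA\Theta_t)\,\rd t\ge\int_{\R^d}\int_0^\infty\Big(\sqrt{\rho_A}-\sqrt{C(t+t^{d/2})}\Big)_+^2\,\rd t\,\rd x\ge c\int_{\R^d}j(\rho_A),
\]
where $j(t):=\min\{t^2,|t|^{1+2/d}\}$.

We have $j(t+t')\le4j(t)+4j(t')$, so \eqref{eq:blocks} gives $\int_\Omega j(\rho_\gamma-\rho_0)\le C\cD$. The result follows from $\cR(t)\le Cj(t-\rho_0)$.
\end{proof}

\begin{lemma}[Kinetic energy in a set]\label{lem:set}
For $0<\eta<1$, there is $C_\eta$ such that, for all states $\gamma$ and all measurable sets $U$,
\[
(1-\eta)^2\int_U\tau_\gamma\le\Tr(\epsilon_+\gamma)+C_\eta P_0|U| .
\]
\end{lemma}

\begin{proof}
With $\Theta:=\1(-\Delta\le\mu/\eta)$, we have $\tau_\gamma\le\eta^{-1}\tau_{\Theta\gamma\Theta}+(1-\eta)^{-1}\tau_{\Theta^\perp\gamma\Theta^\perp}$. For the first term we use $\tau_{\Theta\gamma\Theta}\le\tau_\Theta=\frac d2\eta^{-1-d/2}P_0$. For the second one, we integrate over $\R^d$ and use $(1-\eta)(-\Delta)\Theta^\perp\le\epsilon_+$.
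\end{proof}

\subsection{Truncation at low density}\label{sec:truncation}

\begin{proof}[Proof of Theorem~\ref{th:kinetic}]
Let $0<\eta\le\frac18$, $v:=\sqrt\rho$ and $v_0:=\frac12\sqrt{\rho_0}$. Let $\psi$ be the continuous function which vanishes on $[0,\eta v_0]$, is affine on $[\eta v_0,v_0]$, and is the identity on $[v_0,\infty)$. Its slope on the middle interval is $(1-\eta)^{-1}$. We set
\[
g:=\frac{\psi(v)}v\in[0,1],\qquad\wt\gamma:=g\gamma g,\qquad\Omega:=\{v>\eta v_0\},\qquad U:=\{\eta v_0<v<v_0\},
\]
with $g=0$ where $v=0$. Then $|\Omega|<\infty$, and $\wt\gamma\le\1_\Omega$ is a state with densities
\[
\wt\rho=\psi(v)^2,\qquad\wt\tau=g^2\big(\tau_\gamma-|\nabla v|^2\big)+|\nabla\psi(v)|^2 .
\]
It follows that
\begin{equation}\label{eq:trunc}
|\nabla v|^2\1_\Omega\le|\nabla\psi(v)|^2\le\wt\tau\le\tau_\gamma+2\eta|\nabla\psi(v)|^2\1_U,\qquad0\le(\rho-\wt\rho)\1_\Omega\le\eta\rho_0\1_U .
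\end{equation}
With $\cD:=\cD(\wt\gamma,\Omega)$, we deduce that
\begin{equation}\label{eq:key}
\Tr(-\Delta\gamma)\ge\int_\Omega\ell(\rho)+\cD-2\eta\int_U\wt\tau-\eta\mu\rho_0|U| .
\end{equation}
On $U$ we have $\wt\rho\le\rho\le\rho_0/4$, hence $\cR(\wt\rho)\ge\cR(\rho)\ge cP_0$. On $\Omega\setminus U$ we have $\wt\rho=\rho$. So Lemma~\ref{lem:stability}, followed by Lemma~\ref{lem:set} with parameter $\frac12$, gives
\[
\int_\Omega\cR(\rho)+\mu\rho_0|U|+\int_U\wt\tau\le C\cD ,
\]
with $C$ independent of $\eta$. We fix $\eta=\eta_0$ so small that the last two terms in \eqref{eq:key} add up to at least $-\cD/2$, and that $\delta:=\eta_0^2/4<\exp(-d)$. Since $\wt\tau\ge|\nabla v|^2$ on $U$, the remaining $\cD/2$ gives the theorem.
\end{proof}

\subsection{Nonlinearities of liquid type}\label{sec:examples}

\begin{lemma}[A criterion]\label{lem:criterion}
Assume {\rm(A)}, that $V>0$ on $(0,\delta\rho_0]$, and that
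\begin{equation}\label{eq:criterion}
\forall t\ge\delta\rho_0,\qquad F(t)-F(\rho_0)-F'(\rho_0)(t-\rho_0)\ge-\tfrac{c_0}2\cR(t).
\end{equation}
Then {\rm(L)} holds with $\kappa=\min\{c_0/2,\ \inf_{(0,\delta\rho_0]}V/w\}>0$.
\end{lemma}

\begin{proof}
The infimum is positive because $V(t)\sim w(t)\sim|e|t$ as $t\to0$. Since $w(\rho_0)=w'(\rho_0)=0$, the left side of \eqref{eq:criterion} equals $\ell+V=w-\cR$. So for $t\ge\delta\rho_0$ we have $w\ge(1-\frac{c_0}2)\cR$, and then $\ell+c_0\cR+V=w-(1-c_0)\cR\ge\frac{c_0}2w$. We conclude with Theorem~\ref{th:kinetic}.
\end{proof}

We set $r_0:=c_0\delta^2/2$. The next result reduces Theorem~\ref{th:large} and Corollary~\ref{cor:LT} to Theorem~\ref{th:general}.

\begin{proposition}\label{prop:examples}
In the cases {\rm(a)}, {\rm(b)} and {\rm(c)}, $\beta f$ is of liquid type for $\beta$ large enough. If \eqref{eq:LT} holds, the functions in Corollary~\ref{cor:LT} are of liquid type.
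\end{proposition}

\begin{proof}
In all cases, the conditions of (A) at $0$ and at infinity are clear.

\underline{The double power.} The function $f(t)/t$ has a unique minimum point $t_*$, which is non-degenerate, with value $e_*<0$. As $\beta\to\infty$, the minimum points of $\beta^{-1}Kt^{2/d}+f(t)/t$ tend to $t_*$, and this function is uniformly convex near $t_*$. So (A) holds, $\rho_0\to t_*$, $e/\beta\to e_*$, and
\begin{equation}\label{eq:wbeta}
w(t)\ge c\,\beta\min\{t,(t-\rho_0)^2\},
\end{equation}
with $c>0$ independent of $\beta$. In particular $V/w\to1$ uniformly on $(0,\delta\rho_0]$. Next, $f$ is convex on $[t',\infty)$ for some $t'<t_*$, and it lies strictly above its tangent $e_*t$ at $t_*$ on $[\delta t_*/2,t']$. For $\beta$ large, it therefore lies above its tangent at $\rho_0$ on $[\delta\rho_0,\infty)$, that is,
\begin{equation}\label{eq:above}
\ell+V\ge0\quad\text{on }[\delta\rho_0,\infty).
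\end{equation}
Lemma~\ref{lem:criterion} gives (L), with $\kappa=c_0/2$.

\underline{Condition (A) in the concave cases.} For (b), (c) and the functions of Corollary~\ref{cor:LT}, the function $t^{1-2/d}|F''(t)|$ increases on a possibly empty initial interval, and then decreases strictly to $0$. Let $\varphi(t):=Kt^{1+2/d}+F(t)$ and assume $e<0$. Then $\varphi''$ is positive on a possibly empty initial interval, then negative, then positive. The function $t^2(\varphi/t)'$ vanishes at $0$ and has derivative $t\varphi''$. It thus passes from negative to positive values exactly once, at a point where $\varphi''>0$. So $e<0$ implies (A).

Under \eqref{eq:LT} we have $\cG(\gamma)\ge\int w(\rho_\gamma)$, and in particular $e\le I(\lambda)/\lambda$. For the functions of Corollary~\ref{cor:LT}, $I(\lambda)<0$ for some $\lambda$ (for $F_\alpha$, this is the meaning of $\alpha>\alpha_c^{(\infty)}$). This proves the second statement.

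\underline{Condition (L) in the cases (b) and (c).} Here $f(t)/t$ is strictly decreasing, and $f(\rho_0)/\rho_0\le e/\beta\to\inf_tf(t)/t$ as $\beta\to\infty$. So $e<0$ for $\beta$ large, and $\rho_0\to\infty$. The function $P(t):=F(t)-tF'(t)$ satisfies $P'=t|F''|$ and $P(\rho_0)=P_0$. The ratio $tP'/P$ does not depend on $\beta$, and as $t\to\infty$ it tends to $0$ in case (b) and to $r$ in case (c). For $\beta$ large we thus have $0\le tP'\le r_0P$ on $[\delta\rho_0,\infty)$. With $x:=t/\rho_0\ge\delta$, this implies $\min\{1,x\}\le P(t)/P_0\le\max\{1,x\}$. Hence
\[
t^2|F''(t)|\le r_0P_0\max\{1,x\}\le r_0\delta^{-2}P_0\,x^{1+2/d}\le\tfrac{c_0}2\,t^2\cR''(t),
\]
and two integrations give \eqref{eq:criterion}. Finally, for $t\le\delta\rho_0$,
\[
\frac{V(t)}t=\int_t^{\rho_0}\frac{P(s)}{s^2}\,\rd s-K\rho_0^{2/d}\ge\frac{P_0}{\rho_0}\Big(\log\frac1\delta-\frac d2\Big)>0 .
\]
So Lemma~\ref{lem:criterion} applies.
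\end{proof}

\section{General properties of the energy}\label{sec:general}

In Sections~\ref{sec:general}--\ref{sec:existence}, $F$ is of liquid type, constants may depend on $F$, and all states have finite energy. We set
\[
a:=\frac{d-1}d,\qquad S(\lambda):=I(\lambda)-e\lambda=\inf\{\cG(\gamma),\ \Tr\gamma=\lambda\}.
\]
Condition (A) implies that
\begin{equation}\label{eq:W1}
\begin{gathered}
\min\{t,(t-\rho_0)^2\}\le Cw(t)\quad\text{and}\quad Kt^{1+2/d}-\1(t>\delta\rho_0)\,\ell(t)\le Cw(t)\quad\text{for }t\ge0,\\
w(t)\le C(t-\rho_0)^2\quad\text{for }\rho_0\le t\le2\rho_0 .
\end{gathered}
\end{equation}
It also gives $t_1\ge2\rho_0$ such that
\begin{equation}\label{eq:W2}
\sup_{[0,t_1]}|V'|+\sup_{[\rho_0/2,t_1]}|V''|\le C,\qquad\text{and}\qquad\sup_{[0,t]}|V|+t\sup_{[0,t]}(V')_-\le Cw(t)\quad\text{for }t\ge t_1 .
\end{equation}

\subsection{Coercivity}
We introduce the energy density $\fe_\gamma$, whose integral is $\cG(\gamma)$, and a non-negative substitute for it:
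\[
\fe_\gamma:=\tau_\gamma+V(\rho_\gamma),\qquad\fd_\gamma:=w(\rho_\gamma)+\1(\delta\rho_0<\rho_\gamma<\rho_0/4)\,|\nabla\sqrt{\rho_\gamma}|^2 .
\]

\begin{lemma}[Coercivity]\label{lem:coercive}
There is $C_1$ such that, for all states $\gamma$ and all $\chi$ as in \eqref{eq:IMS},
\begin{equation}\label{eq:coercive}
\int\fd_\gamma\le C_1\cG(\gamma)
\end{equation}
and
\begin{equation}\label{eq:local}
\int\chi^2(\fe_\gamma+C_1\fd_\gamma)\ge-\int|\chi\Delta\chi|\,\rho_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:truncation}, with $\eta=\eta_0$. By \eqref{eq:W1}, we have $\1_\Omega\ell(\rho)+V(\rho)\ge-Cw(\rho)$ and $\1_U\le Cw(\rho)$. So Theorem~\ref{th:kinetic} gives $c_0\int_U|\nabla v|^2\le\cG(\gamma)+C\int w(\rho)$, and (L) yields \eqref{eq:coercive}. Next, $\chi\wt\gamma\chi\le\chi^2\1_\Omega$ implies $\Tr((-\Delta-\mu)\chi\wt\gamma\chi)\ge-P_0\int_\Omega\chi^2$. By \eqref{eq:IMS}, this gives
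\[
\int\chi^2\big(\wt\tau-\1_\Omega\ell(\wt\rho)\big)\ge-\int|\chi\Delta\chi|\,\rho .
\]
By \eqref{eq:trunc}, the bracket is at most $\tau_\gamma-\1_\Omega\ell(\rho)+C\fd_\gamma$, hence at most $\fe_\gamma+C_1\fd_\gamma$.
\end{proof}

We fix a smooth radial probability density $\phi_0$ with compact support in $B_1$. For $A\subset\R^d$, we set
\[
\Pi_A:=g\Pi g\quad\text{with}\quad g:=\1_A*\phi_0,\qquad\text{so that}\quad\rho_{\Pi_A}=\rho_0g^2,\quad\tau_{\Pi_A}=K\rho_0^{1+2/d}g^2+\rho_0|\nabla g|^2 .
\]
This is a state if $A$ is bounded. Otherwise, we only use its densities on bounded sets. Since $w(\rho_0)=0$, the function $\fe_{\Pi_A}$ vanishes at distance more than $1$ from $\partial A$, and it is bounded by $C$.

We refer to \cite{Mag} for sets of finite perimeter, and we write $\Per(A;D)$ for the perimeter of $A$ inside $D$.

\begin{lemma}[General properties]\label{lem:general}~
\begin{enumerate}
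\item The function $S$ is subadditive and Lipschitz, and $I\le0$. Moreover,
\[
c\min\{\lambda,\lambda^a\}\le S(\lambda)\le C\min\{\lambda,\lambda^a\}.
\]
\item {\bf (Compactness).} Let $D$ be a ball, $R_n\to\infty$ and $\int_{R_nD}\fd_{\gamma_n}=O(R_n^{d-1})$. Up to a subsequence, $\rho_{\gamma_n}(R_n\cdot)\to\rho_0\1_A$ in $L^1(D)$, where $A\subset D$ has finite perimeter.
\item {\bf (No vanishing).} Let $\Tr\gamma_n=R_n^d\to\infty$ and $\cG(\gamma_n)=O(R_n^{d-1})$. Up to translations and a subsequence, $\rho_{\gamma_n}(R_n\cdot)\to\rho_0\1_A$ in $L^1_{\rm loc}(\R^d)$, with $0<\rho_0|A|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Spreading out a smooth compactly supported state gives $I\le0$, that is $S(\lambda)\le|e|\lambda$. For any state, $\cG(\chi\gamma\chi)\to\cG(\gamma)$ as a cut-off $\chi$ is dilated to infinity, by \eqref{eq:IMS}, \eqref{eq:W2} and dominated convergence. The missing mass can be restored far away at a vanishing cost. So compactly supported states suffice to compute $S$, and subadditivity follows by adding states with disjoint supports. By \eqref{eq:W2}, $V(\theta t)\le V(t)+C(1-\theta)(t+w(t))$ for $0\le\theta\le1$. Testing with $\theta\gamma$, we get $S(\theta\lambda)\le S(\lambda)+C(1-\theta)\lambda$. Thus $S$ is Lipschitz. The states $\Pi_{B_R}$ give $S(\lambda)\le C\lambda^a$ for $\lambda\ge1$.

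Let $h$ be the continuous function which equals $0$ on $[0,\delta\rho_0]$, equals $1$ on $[\rho_0/4,\infty)$, and is affine in $\sqrt t$ in between. By \eqref{eq:W1}, with $\rho=\rho_\gamma$,
\begin{equation}\label{eq:h}
|\nabla h(\rho)|+\1(0<h(\rho)<1)\le C\fd_\gamma,\qquad|\rho-\rho_0h(\rho)|\le C\sqrt{\rho\,w(\rho)},\qquad\rho\le C(1+w(\rho)).
\end{equation}
Point (2) follows from the compactness of the embedding $BV(D)\subset L^1(D)$. If $\Tr\gamma=\lambda$ and $\cG(\gamma)\le c\lambda$ with $c$ small, then \eqref{eq:coercive} and \eqref{eq:h} give $|\{h(\rho)=1\}|\ge\lambda/(2\rho_0)$. The Sobolev inequality in $W^{1,1}$ then yields $\cG(\gamma)\ge c\lambda^a$, which completes (1).

In (3), the functions $h_n:=h(\rho_{\gamma_n}(R_n\cdot))$ are bounded in $W^{1,1}(\R^d)$, and $\int h_n^{1+1/d}\ge c$. The H\"older and Sobolev inequalities on unit cubes $Q$ give $\int h_n^{1+1/d}\le C\|h_n\|_{W^{1,1}}\sup_Q(\int_Qh_n)^{1/d}$. We translate a cube with $\int_Qh_n\ge c$ to the origin, and apply (2) to larger and larger balls.
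\end{proof}

\subsection{Gluing two states}
If $\chi^2+\ochi^2=1$, the operator
\begin{equation}\label{eq:glue}
\Gamma:=\chi\gamma\chi+\ochi\gamma'\ochi
\end{equation}
satisfies the Pauli principle when $\gamma$ and $\gamma'$ do, and its density is $\chi^2\rho+\ochi^2\rho'$. To estimate its energy, we note that for $0\le\theta\le1$ and $s,t\ge0$,
\begin{equation}\label{eq:convex}
V(\theta s+(1-\theta)t)-\theta V(s)-(1-\theta)V(t)\le
\begin{cases}
C\big(|s-t|+w(s)+w(t)\big)&\text{always},\\
C\theta\big((s-\rho_0)^2+|t-\rho_0|+w(t)\big)&\text{if }\rho_0\le s\le2\rho_0 .
\end{cases}
\end{equation}
Both bounds follow from \eqref{eq:W2}. For the first, one distinguishes whether $\max\{s,t\}\le t_1$ or not. For the second, one uses the bound on $V'$ if $t\le\rho_0/2$, the bound on $V''$ if $\rho_0/2\le t\le t_1$, and the last bound of \eqref{eq:W2} if $t\ge t_1$.

A \emph{cut of width} $b\ge1$ is a pair $\chi=\sin(\frac\pi2\zeta)$, $\ochi=\cos(\frac\pi2\zeta)$, where $\zeta$ is the convolution of $b^{-d}\phi_0(\cdot/b)$ with the indicator function of a ball or of a cube. Outside the layer $\{0<\zeta<1\}$, we have $\fe_\Gamma=\chi^2\fe_\gamma+\ochi^2\fe_{\gamma'}$. By \eqref{eq:IMS} and \eqref{eq:convex},
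\begin{equation}\label{eq:Err}
\int\big(\fe_\Gamma-\chi^2\fe_\gamma-\ochi^2\fe_{\gamma'}\big)\le C\Err,\qquad\Err:=\int_{\{0<\zeta<1\}}\Big(\frac{\rho+\rho'}{b^2}+|\rho-\rho'|+w(\rho)+w(\rho')\Big).
\end{equation}
If $\Gamma':=\chi\gamma'\chi+\ochi\gamma\ochi$ is the state glued the other way, we deduce that
\begin{equation}\label{eq:exchange}
\cG(\Gamma)+\cG(\Gamma')\le\cG(\gamma)+\cG(\gamma')+C\Err .
\end{equation}

\begin{lemma}[Choice of the cut]\label{lem:cut}
Let $D_1\Subset D_2$ be concentric balls, or concentric parallel cubes, and let $Z:=D_2\setminus D_1$. Assume that $R_n\to\infty$, that $\rho_{\gamma_n}(R_n\cdot)\to\rho_0\1_A$ and $\rho_{\gamma'_n}(R_n\cdot)\to\rho_0\1_{A'}$ in $L^1(Z)$, and that $\int_{R_nZ}(w(\rho_{\gamma_n})+w(\rho_{\gamma_n'}))=O(R_n^{d-1})$. For each $b\ge1$, there are cuts of width $b$, with $\chi_n=1$ on $R_nD_1$ and $\chi_n=0$ outside $R_nD_2$, such that
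\[
\limsup_{n\to\infty}\frac{\Err_n}{R_n^{d-1}}\le\frac C{\operatorname{dist}(D_1,D_2^c)}\Big(\frac{|(A\cup A')\cap Z|}b+b\,|(A\triangle A')\cap Z|\Big).
\]
If $A=A'$ in $Z$, there are such cuts, of widths $b_n$, with $\Err_n=o(R_n^{d-1})$.
\end{lemma}

\begin{proof}
There are at least $cR_n\operatorname{dist}(D_1,D_2^c)/b$ such cuts with disjoint layers, and we take the one with the smallest error. For the last statement, we let $b_n\to\infty$ slowly enough.
\end{proof}

\section{The surface tension}\label{sec:surface}

Let $Q:=(-\frac12,\frac12)^d$ and $H:=\{x_d<0\}$. We define
\begin{equation}\label{eq:sigma}
\boxed{\sigma:=\inf\Big\{L^{1-d}\int_{LQ}\fe_\Gamma,\quad\Gamma=\chi\gamma\chi+\ochi\,\Pi_H\,\ochi\Big\},}
\end{equation}
where the infimum runs over $L\ge2$, all states $\gamma$, and all cuts with $\chi$ compactly supported in $LQ$. Given $R_n\to\infty$, we say that $\gamma_n\to A$ \emph{at scale} $R_n$ if the functions $\rho_{\gamma_n}(R_n\cdot)$ are supported in a fixed ball and converge to $\rho_0\1_A$ in $L^1$.

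\begin{proposition}[Convergence to the perimeter]\label{prop:Gamma}
We have $0<\sigma<\infty$. Let $A$ be a bounded set of finite perimeter, and let $R_n\to\infty$.
\begin{enumerate}
\item There are states $\gamma_n\to A$ at scale $R_n$ with $\limsup R_n^{1-d}\cG(\gamma_n)\le\sigma\Per(A)$.
\item If $\gamma_n\to A$ at scale $R_n$, then $\liminf R_n^{1-d}\cG(\gamma_n)\ge\sigma\Per(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of {\rm(1)}]
Clearly $\sigma<\infty$. Let $\sigma'>\sigma$, and fix $(L,\gamma,\chi)$ in \eqref{eq:sigma} with a value below $\sigma'$. Assume first that $A$ is a polyhedron. On each face of $RA$ we place a grid of disjoint rigid copies of $LQ$, with $\partial H$ along the face and $H$ on the inner side. We keep the cubes which are at distance more than $1$ from the other faces. There are $(R/L)^{d-1}\Per(A)+O(R^{d-2})$ of them, and they cover the $1$-neighbourhood of $\partial(RA)$ up to a volume $O(R^{d-2})$. If $(\gamma_i,\chi_i)$ are the corresponding copies of $(\gamma,\chi)$, the state
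\[
\Gamma_R:=\sum_i\chi_i\gamma_i\chi_i+\Big(\prod_i\ochi_i\Big)\Pi_{RA}\Big(\prod_i\ochi_i\Big)
\]
has in each cube the energy density of our competitor. Hence $\cG(\Gamma_R)\le\sigma'R^{d-1}\Per(A)+O(R^{d-2})$, and $\Gamma_R\to A$ at scale $R$. Taking $A=Q$ and using $S(\lambda)\ge c\lambda^a$, we find that $\sigma'$ is bounded below by a positive constant, so $\sigma>0$. A general $A$ is an $L^1$ limit of uniformly bounded polyhedra whose perimeters tend to $\Per(A)$, and we conclude by a diagonal argument.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
We may assume that $R_n^{1-d}\cG(\gamma_n)$ has a finite limit. The measures
\[
m_n:=R_n\fe_{\gamma_n}(R_nx)\,\rd x,\qquad\nu_n:=R_n\fd_{\gamma_n}(R_nx)\,\rd x
\]
are supported in a fixed ball, and $m_n(\R^d)=R_n^{1-d}\cG(\gamma_n)$. By \eqref{eq:coercive}, we may assume that $\nu_n$ converges weakly to a finite measure $\nu$.

\underline{The limiting energy is a measure.} We apply \eqref{eq:local} with $\chi^2=2\pm\phi(\cdot/R_n)$, where $\|\phi\|_{C^2}\le1$. This shows that $(m_n)$ is bounded in the dual of $C^2$. Up to a subsequence, it converges to a compactly supported distribution $m$. Taking $\chi^2=\eps+\phi(\cdot/R_n)$ with $\phi\ge0$ and letting $\eps\to0$, we find $m+C_1\nu\ge0$. So $m$ is a finite signed measure, and we must prove that $m(\R^d)\ge\sigma\Per(A)$. We set $\overline m:=|m|+C_1\nu$.

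Let $D$ be an open ball or cube. For $0<s<1$, let $D_s$ be its dilate by $s$ about its centre, and let $s':=\frac{1+s}2$. Consider cuts with $\chi_n=1$ on $R_nD_s$ and $\chi_n=0$ outside $R_nD_{s'}$, used to glue $\gamma_n$ to some other operator. We claim that
\begin{equation}\label{eq:inside}
\limsup_{n\to\infty}R_n^{1-d}\int\chi_n^2\fe_{\gamma_n}\le m(D)+\overline m(D\setminus D_s)+C\limsup_{n\to\infty}R_n^{1-d}\Err_n .
\end{equation}
Indeed, take $\phi\in C_c^\infty(D,[0,1])$ equal to $1$ near $\overline{D_{s'}}$. We apply \eqref{eq:local} to $\ochi_n\phi(\cdot/R_n)$, whose square is $\phi^2(\cdot/R_n)-\chi_n^2$. This gives
\[
R_n^{1-d}\int\chi_n^2\fe_{\gamma_n}\le\int\phi^2\,\rd m_n+C_1\nu_n(\operatorname{supp}\phi\setminus D_s)+CR_n^{1-d}\Err_n+O(R_n^{-1}),
\]
and \eqref{eq:inside} follows because $\operatorname{supp}\phi\setminus D_s$ is compact.

\underline{There is no negative energy away from the interface.} Let us prove that, for all open balls $D$,
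\begin{equation}\label{eq:ac}
m(D)\ge-C\Per(A;D).
\end{equation}
Let $E$ be the one of $A\cap D$ and $D\setminus A$ with the smaller volume. The trace inequality and the relative isoperimetric inequality give $\Per(E)\le C\Per(A;D)$. Let $\eps>0$. We construct a bounded set $A'$ and disjoint balls $x_i+D$, $1\le i\le k$, such that
\[
A'\cap(x_i+D)=x_i+(A\cap D)\qquad\text{and}\qquad\Per(A')\le k(\Per(E)+\eps).
\]
If $E=A\cap D$, we take $k=1$, $x_1=0$ and $A'=E$. Otherwise we pack $k\ge cR^d/|D|$ copies of $D$ in a very large ball $B_R$, and take $A':=B_R\setminus\bigcup_i(x_i+E)$.

Let $\gamma_n'\to A'$ be given by (1). In each ball $R_n(x_i+D)$, we glue into $\gamma_n'$ the translate $\gamma_{n,i}$ of $\gamma_n$. By Lemma~\ref{lem:cut}, this can be done with cuts $\chi_{n,i}$ as above and errors $o(R_n^{d-1})$. The resulting state has $\cG\ge0$, so
\[
0\le\sum_i\int\chi_{n,i}^2\fe_{\gamma_{n,i}}+\cG(\gamma_n')-\sum_i\int\chi_{n,i}^2\fe_{\gamma_n'}+o(R_n^{d-1}).
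\]
By Lemma~\ref{lem:coercive}, the second sum is at least $-C_1^2\cG(\gamma_n')-o(R_n^{d-1})$. With \eqref{eq:inside}, we get
\[
0\le k\big(m(D)+\overline m(D\setminus D_s)\big)+C\Per(A').
\]
We divide by $k$ and let $s\to1$, then $\eps\to0$, to obtain \eqref{eq:ac}. By the Besicovitch differentiation theorem, $m+C\Per(A;\cdot)$ is a non-negative measure. Hence the singular part of $m$ with respect to $\Per(A;\cdot)$ is non-negative.

\underline{The energy on the interface.} Let $\theta$ and $\overline\theta$ be the densities of $m$ and $\overline m$ with respect to $\Per(A;\cdot)$. It remains to show that $\theta\ge\sigma$ almost everywhere. Let $x$ be a point of the reduced boundary of $A$, with tangent half-space $H_x$. Let $D$ be a cube of side $\varrho$ centred at $x$, with two faces parallel to $\partial H_x$. By the theorems of De Giorgi and Besicovitch, for almost every such $x$ we have, as $\varrho\to0$,
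\[
\frac{|(A\triangle H_x)\cap D|}{\varrho^d}\to0,\qquad\frac{m(D)}{\varrho^{d-1}}\to\theta(x),\qquad\frac{\overline m(D\setminus D_s)}{\varrho^{d-1}}\to(1-s^{d-1})\,\overline\theta(x)<\infty .
\]
We glue $\gamma_n$ into $\Pi_{R_nH_x}$, using Lemma~\ref{lem:cut} between $D_s$ and $D_{s'}$ with a fixed width $b$. Up to a rigid motion, the result is a competitor in \eqref{eq:sigma} with $L=\varrho R_n$. The integral of $\ochi_n^2\fe_{\Pi_{R_nH_x}}$ over $R_nD$ is at most $C(1-s)L^{d-1}$ for large $n$. So \eqref{eq:Err} and \eqref{eq:inside} give
\[
\sigma\le\frac{m(D)+\overline m(D\setminus D_s)}{\varrho^{d-1}}+C(1-s)+\frac C{1-s}\Big(\frac1b+b\,\frac{|(A\triangle H_x)\cap D|}{\varrho^d}\Big).
\]
We let $\varrho\to0$, then $b\to\infty$, then $s\to1$, and find $\sigma\le\theta(x)$.
\end{proof}

\section{Existence of minimizers for large masses}\label{sec:existence}

In this section we prove Theorem~\ref{th:general}. We set $\sigma_*:=\sigma\Per(B_*)$, so that the isoperimetric inequality reads $\sigma\Per(A)\ge\sigma_*(\rho_0|A|)^a$, with equality only for balls.

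\subsection{Energy and shape of a large drop}

\begin{proposition}\label{prop:drop}
We have $\lambda^{-a}S(\lambda)\to\sigma_*$ as $\lambda\to\infty$. If $\Tr\gamma_n=\lambda_n\to\infty$ and $\lambda_n^{-a}\cG(\gamma_n)\to\sigma_*$, then, up to translations, $\rho_{\gamma_n}(\lambda_n^{1/d}\cdot)\to\rho_0\1_{B_*}$ in $L^1(\R^d)$.
\end{proposition}

\begin{proof}
Let $0<\theta<1$. Proposition~\ref{prop:Gamma}(1), applied to $\theta B_*$ at scale $\lambda^{1/d}$, gives states of mass $(\theta^d+o(1))\lambda$. We add the missing mass with Lemma~\ref{lem:general}(1) and let $\theta\to1$. This shows that $\limsup\lambda^{-a}S(\lambda)\le\sigma_*$.

Let $s_*:=\liminf\lambda^{-a}S(\lambda)\in(0,\sigma_*]$. Consider any sequence with $\Tr\gamma_n=R_n^d\to\infty$ and $R_n^{1-d}\cG(\gamma_n)\to s_*$. Let $A$ be given by Lemma~\ref{lem:general}(3), and set $z:=\rho_0|A|\in(0,1]$. For $k\in\N$, we apply Lemma~\ref{lem:cut} between $B_k$ and $B_{k+1}$, with $\gamma_n'=0$ and $b=1$. Up to a subsequence, $\chi_n\gamma_n\chi_n\to A\cap B_t$ at scale $R_n$, for some $t\in[k,k+1]$. Then \eqref{eq:exchange}, Proposition~\ref{prop:Gamma}(2) and the definition of $s_*$ give
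\[
s_*\ge\sigma\Per(A\cap B_t)+s_*\big(1-\rho_0|A\cap B_t|\big)^a-C|A\setminus B_k| .
\]
We let $k\to\infty$. By lower semi-continuity of the perimeter,
\[
s_*\ge\sigma\Per(A)+s_*(1-z)^a\ge\sigma_*z^a+s_*(1-z)^a\ge s_*\big(z^a+(1-z)^a\big).
\]
Since $0<a<1$, this forces $z=1$ and $s_*=\sigma_*$, and $A$ is a ball. No mass is lost, so the convergence holds in $L^1(\R^d)$. The argument applies to every subsequence, which proves the result.
\end{proof}

\subsection{The strict binding inequality}

\begin{proposition}[Adding particles to a drop]\label{prop:add}
Let $N_n\to\infty$ and $M_n>0$ with $M_n/N_n\to0$.
\begin{enumerate}
\item We have $S(N_n+M_n)\le S(N_n)+o(M_n)$.
\item If $M_n\to\infty$, we have $S(N_n+M_n)\le S(N_n)+\big(2^a-1+o(1)\big)\sigma_*M_n^a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R_n:=N_n^{1/d}$. We choose $\gamma_n$ of mass $N_n$ with $\cG(\gamma_n)\le S(N_n)+\min\{M_n,1\}/n$, and we call $\rho_n$ its density. By Proposition~\ref{prop:drop}, we may assume that $\rho_n(R_n\cdot)\to\rho_0\1_{B_*}$ in $L^1$. By \eqref{eq:coercive}, $\int\fd_{\gamma_n}\le CR_n^{d-1}$.

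\underline{Adding particles in the bulk.} Let $0<\eps<\rho_0$, and let $\Pi'$ be the Fermi sea of density $\rho_0+\eps$. Its energy density is $w(\rho_0+\eps)\le C\eps^2$. We fix $0\ne\phi\in C_c^\infty(B_*,[0,1])$, and set for small $t>0$
\[
\chi:=\sqrt t\,\phi(\cdot/R_n),\qquad\ochi:=\sqrt{1-\chi^2},\qquad\Gamma:=\chi\Pi'\chi+\ochi\gamma_n\ochi .
\]
The added mass is $\int\chi^2(\rho_0+\eps-\rho_n)=(\eps+o(1))\int\chi^2$. It is linear in $t$, and equals $M_n$ for some $t=t_n\to0$. The localization errors in \eqref{eq:IMS} are $O(t_nR_n^{d-2})$. So the second bound in \eqref{eq:convex} gives
\[
\cG(\Gamma)\le\cG(\gamma_n)-\int\chi^2\fe_{\gamma_n}+\big(C\eps^2+o(1)\big)\int\chi^2 .
\]
By \eqref{eq:local}, $-\int\chi^2\fe_{\gamma_n}\le Ct_nR_n^{d-1}=o(1)\int\chi^2$. Hence $S(N_n+M_n)\le S(N_n)+(C\eps+o(1))M_n$. As $\eps$ is arbitrary, (1) follows.

\underline{Adding particles at the surface.} It suffices to prove (2) along a subsequence of any given subsequence. Let $0<\theta<1$, and define $L_n$ by $\rho_0|B_{L_n}|=2\theta M_n$. Then $1\ll L_n\ll R_n$. We first find points $x_n$ such that
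\begin{equation}\label{eq:half}
\int_{x_n+B_{L_n}}\rho_n=\theta M_n\qquad\text{and}\qquad\int_{x_n+B_{3L_n}}\fd_{\gamma_n}\le CL_n^{d-1}.
\end{equation}
Let $\overline\rho_n(x)$ be the average of $\rho_n$ over $x+B_{L_n}$. This function is continuous and tends to $0$ at infinity, and $\overline\rho_n(R_n\cdot)\to\rho_0\1_{B_*}$ in $L^1$. So the projection of $\{\overline\rho_n>\rho_0/2\}$ on $\{x_d=0\}$ has $(d-1)$-dimensional measure at least $cR_n^{d-1}$. It contains at least $c(R_n/L_n)^{d-1}$ points at mutual distances larger than $6L_n$. On the vertical line through each of them, there is a point where $\overline\rho_n=\rho_0/2$. The balls of radius $3L_n$ around these points are disjoint, so one of them satisfies \eqref{eq:half}.

We translate $x_n$ to the origin. By Lemma~\ref{lem:general}(2), we may assume that $\rho_n(L_n\cdot)\to\rho_0\1_A$ in $L^1(B_3)$, where $A\subset B_3$ has finite perimeter and $|A\cap B_1|=\frac12|B_1|$. Let $\gamma_n'\to A\cup B_1$ at scale $L_n$ be given by Proposition~\ref{prop:Gamma}(1). We apply Lemma~\ref{lem:cut} in $B_3\setminus B_2$, where the two limits agree, and we exchange the two states inside the cut:
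\[
\Gamma_n:=\chi_n\gamma_n\chi_n+\ochi_n\gamma_n'\ochi_n,\qquad\Gamma_n':=\chi_n\gamma_n'\chi_n+\ochi_n\gamma_n\ochi_n .
\]
Then $\Gamma_n\to A$ at scale $L_n$, while $\Tr\Gamma_n'=N_n+(\theta+o(1))M_n$. By \eqref{eq:exchange} and Proposition~\ref{prop:Gamma},
\[
\cG(\Gamma_n')\le\cG(\gamma_n)+\sigma L_n^{d-1}\big(\Per(A\cup B_1)-\Per(A)+o(1)\big).
\]
The submodularity of the perimeter and the isoperimetric inequality give
\[
\Per(A\cup B_1)-\Per(A)\le\Per(B_1)-\Per(A\cap B_1)\le(1-2^{-a})\Per(B_1).
\]
Moreover $\sigma L_n^{d-1}\Per(B_1)=\sigma_*(2\theta M_n)^a$. We add the missing mass $(1-\theta+o(1))M_n$ by subadditivity, and obtain
\[
S(N_n+M_n)\le S(N_n)+\big(2^a-1+(1-\theta)^a+o(1)\big)\sigma_*M_n^a .
\]
Letting $\theta\to1$ gives (2).
\end{proof}

\begin{corollary}\label{cor:binding}
The inequalities \eqref{eq:binding} hold for all $\lambda$ large enough.
\end{corollary}

\begin{proof}
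Otherwise there are $N_n\to\infty$ and $0<M_n\le N_n$ with $S(N_n+M_n)=S(N_n)+S(M_n)$. Up to a subsequence, we are in one of three cases. If $M_n/N_n\to z>0$, Proposition~\ref{prop:drop} gives $(1+z)^a=1+z^a$, which is false. If $(M_n)$ is bounded, then $S(M_n)\ge cM_n$ by Lemma~\ref{lem:general}, which contradicts Proposition~\ref{prop:add}(1). If $M_n\to\infty$ and $M_n/N_n\to0$, then $S(M_n)\sim\sigma_*M_n^a$, which contradicts Proposition~\ref{prop:add}(2) since $2^a-1<1$.
\end{proof}

\subsection{Existence of a minimizer}
The last step is the concentration-compactness method \cite{Lio}.

\begin{lemma}\label{lem:cc}
If \eqref{eq:binding} holds for some $\lambda>0$, then $I(\lambda)$ has a minimizer.
\end{lemma}

\begin{proof}
Let $(\gamma_n)$ be a minimizing sequence, with densities $\rho_n$. By (L), $\int w(\rho_n)$ is bounded. So $(\rho_n)$ is bounded in $L^{1+2/d}$, the kinetic energy is bounded, and $(\sqrt{\rho_n})$ is bounded in $H^1$. From \eqref{eq:binding} and $I\le0$ we get $I(\lambda)<0$. Since $F(t)\ge-\eps t-C_\eps t^{1+2/d}$ for all $\eps>0$, the integrals $\int\rho_n^{1+2/d}$ stay away from $0$. By Lions' lemma, up to translations and a subsequence, $\rho_n\to\rho\ne0$ in $L^1_{\rm loc}$ and almost everywhere.

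Let $M:=\int\rho$, and choose $k_n\to\infty$ so slowly that $\int_{B_{2k_n}}\rho_n\to M$. One of the cuts of width $1$ in $B_{2k_n}\setminus B_{k_n}$, between $\gamma_n$ and $0$, has $\Err_n\le C/k_n$. By \eqref{eq:exchange} and the continuity of $S$, we get $S(\lambda)\ge S(M)+S(\lambda-M)$. So $M=\lambda$ by \eqref{eq:binding}. Hence $\rho_n\to\rho$ in $L^1$, and in $L^{1+2/d}$ by interpolation.

Up to a subsequence, $(1-\Delta)^{1/2}\gamma_n(1-\Delta)^{1/2}$ converges weakly-$*$ in the trace class to $(1-\Delta)^{1/2}\gamma(1-\Delta)^{1/2}$, where $\gamma$ is a state. We have $\rho_\gamma=\rho$, because $(1-\Delta)^{-1/2}\phi(1-\Delta)^{-1/2}$ is compact for $\phi\in C_c^\infty$. We write $\cG(\gamma_n)=\Tr(-\Delta\gamma_n)+\int w(\rho_n)-K\int\rho_n^{1+2/d}$ and use Fatou's lemma for the first two terms. This gives $\cG(\gamma)\le S(\lambda)$.
\end{proof}

Theorem~\ref{th:general} follows from Proposition~\ref{prop:drop}, Corollary~\ref{cor:binding} and Lemma~\ref{lem:cc}. With Proposition~\ref{prop:examples}, this also proves Theorem~\ref{th:large} and Corollary~\ref{cor:LT}.

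\section{The double power: existence for all masses}\label{sec:all}

We now take $F=\beta f$ with $f(t)=t^p-t^q$, and we keep the notation $t_*$, $e_*$ from the proof of Proposition~\ref{prop:examples}. We first show that, for large $\beta$, the interface costs as much as for bosons.

\begin{lemma}\label{lem:MM}
Let $0<\eta\le\eta_0$. For $\beta$ large enough, depending on $\eta$, all states satisfy
\[
\cG(\gamma)\ge(1-4\eta)\int_{U_\eta}\big(|\nabla\sqrt{\rho}|^2+w(\rho)\big),\qquad\text{where}\quad U_\eta:=\{\eta^2\rho_0/4<\rho<(1-\eta)\rho_0\}.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:key}, we use $U\subset U_\eta$ and $\cD\ge\Tr(\epsilon_+\wt\gamma)$, and we apply Lemma~\ref{lem:set} to $\wt\gamma$ and $U_\eta$. With \eqref{eq:trunc}, this gives
\[
\cG(\gamma)\ge(1-4\eta)\int_{U_\eta}|\nabla\sqrt\rho|^2+\int_{\R^d}\big(\1_\Omega\ell(\rho)+V(\rho)-C_\eta P_0\1_{U_\eta}\big).
\]
Outside $U_\eta$ the last integrand is non-negative, by \eqref{eq:above} and because $V\ge0$ on $[0,\delta\rho_0]$. On $U_\eta$ it equals $w(\rho)-\cR(\rho)-C_\eta P_0$. There $w(\rho)\ge c_\eta\beta$ by \eqref{eq:wbeta}, while the other two terms stay bounded as $\beta\to\infty$.
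\end{proof}

\begin{proposition}[Uniform binding]\label{prop:uniform}
There are $\beta_1$ and $\lambda_1$ such that \eqref{eq:binding} holds for all $\beta\ge\beta_1$ and all $\lambda\ge\lambda_1\beta^{-d/2}$.
\end{proposition}

\begin{proof}
\underline{Rescaling.} We replace the kernel $\gamma(x,y)$ by $\gamma(x/\sqrt\beta,y/\sqrt\beta)$. This multiplies the mass by $\beta^{d/2}$. Up to the factor $\beta^{d/2-1}$ in the energy, we obtain the problem with nonlinearity $f$ and with the Pauli principle $0\le\gamma\le\beta^{d/2}$. The density $\rho_0$ is unchanged, while $K$, $e$, $\ell$, $V$ and $w$ are divided by $\beta$. We use these units in the rest of the proof. The gluing \eqref{eq:glue} preserves the new constraint, the rescaled Fermi sea of density $t$ still has energy density $w(t)$, and Lemma~\ref{lem:MM} keeps its form. As $\beta\to\infty$, we have $\rho_0\to t_*$, and both $V$ and $w$ tend locally uniformly to $w_*(t):=f(t)-e_*t$.

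\underline{The constants of Section~\ref{sec:general} do not depend on $\beta$.} For \eqref{eq:W1}, this follows from \eqref{eq:wbeta}, \eqref{eq:above} and the boundedness of $w''$ on $[\rho_0,2\rho_0]$. For \eqref{eq:W2}, it follows from $V=f-et\le w$, since $e$ is bounded, $f'$ is bounded below, and $f$ is increasing and superlinear at infinity. The bound \eqref{eq:coercive} follows from (L), which holds with $\kappa=c_0/2$, and from Lemma~\ref{lem:MM} with $\eta=\eta_0$. The proof of \eqref{eq:local} uses only \eqref{eq:W1} and an upper bound on the slope of $\ell$. All the other constants in Section~\ref{sec:general} come from these ones.

\underline{Convergence to the perimeter.} Let $\beta_n\to\infty$ and $R_n\to\infty$, at any relative speed. We claim that Proposition~\ref{prop:Gamma} holds when the $n$-th state is taken in the model with coupling $\beta_n$, with limiting density $t_*\1_A$ and with $\sigma$ replaced by the constant of Modica \cite{Mod},
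\[
\sigma_\infty:=2\int_0^{\sqrt{t_*}}\sqrt{w_*(v^2)}\,\rd v>0 .
\]
For (2), let $\Phi_n(v)$ be the integral of $2\sqrt{w(s^2)}$ over the $s\in[0,v]$ with $\eta^2\rho_0/4<s^2<(1-\eta)\rho_0$. Lemma~\ref{lem:MM} gives $\cG(\gamma_n)\ge(1-4\eta)\int|\nabla\Phi_n(\sqrt{\rho_{\gamma_n}})|$. After rescaling by $R_n$, the function $\Phi_n(\sqrt{\rho_{\gamma_n}})$ converges in $L^1$ to $\sigma_\eta\1_A$, where $\sigma_\eta\to\sigma_\infty$ as $\eta\to0$. We conclude by lower semi-continuity of the total variation.

For (1), by approximation we may assume that $A$ is smooth. Given $\eps>0$, there is a Lipschitz function $g_0:\R\to[0,1]$, equal to $1$ near $-\infty$ and to $0$ near $+\infty$, with $\int_\R(t_*g_0'^2+w_*(t_*g_0^2))\le\sigma_\infty+\eps$. For instance, one can solve $\sqrt{t_*}\,g_0'=-(w_*(t_*g_0^2)+\eps')^{1/2}$ between the values $1$ and $0$, with $\eps'$ small. Let $g$ be the composition of $g_0$ with the signed distance to $R_nA$. The energy density of $g\Pi g$ is
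\[
\rho_0|\nabla g|^2+K\rho_0^{1+2/d}g^2+V(\rho_0g^2).
\]
It vanishes outside a layer of fixed width around $\partial(R_nA)$. As $K\to0$, it differs from $t_*|\nabla g|^2+w_*(t_*g^2)$ by a uniform $o(1)$. So $\cG(g\Pi g)\le(\sigma_\infty+\eps+o(1))R_n^{d-1}\Per(A)$, and a diagonal argument proves the claim.

\underline{Conclusion.} The proofs of Propositions~\ref{prop:drop} and~\ref{prop:add} and of Corollary~\ref{cor:binding} use only Section~\ref{sec:general} and Proposition~\ref{prop:Gamma}, and they never combine states with different indices $n$. They therefore apply along any sequence $\beta_n\to\infty$, with $|B_*|=1/t_*$, $\sigma_*=\sigma_\infty\Per(B_*)$, and $s_*$ the lower limit of $\lambda^{-a}S(\lambda)$ as both $\beta$ and $\lambda$ tend to infinity. In particular, there is no sequence $\beta_n\to\infty$, $\lambda_n\to\infty$ along which \eqref{eq:binding} fails. In the original units, this is the statement.
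\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
For $\beta$ large we have $\lambda_1\beta^{-d/2}\le1$. Proposition~\ref{prop:uniform} and Lemma~\ref{lem:cc} then give a minimizer for all $\lambda\ge1$.

For $\lambda\le1$ the Pauli principle is automatic. Since $\tau_\gamma\ge|\nabla\sqrt{\rho_\gamma}|^2$, with equality for $\gamma=|\sqrt\rho\rangle\langle\sqrt\rho|$, the problem $I(\lambda)$ has a minimizer if and only if the bosonic problem
\[
\inf\Big\{\int_{\R^d}|\nabla u|^2+|u|^{2p}-|u|^{2q},\quad\int_{\R^d}|u|^2=\beta^{d/2}\lambda\Big\}
\]
has one. When $q>1+\frac2d$, it is proved in \cite{LR} that there is $m_c\in(0,\infty)$ such that this problem has a minimizer exactly for the masses $\beta^{d/2}\lambda\ge m_c$. The result follows with $\lambda_c:=m_c\beta^{-d/2}$, which is smaller than $1$ for $\beta$ large.
\end{proof}

\begin{thebibliography}{RBNV06}

\bibitem[AB98]{AB} G. Alberti and G. Bellettini, \emph{A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies}, European J. Appl. Math. 9 (1998), 261--284.

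\bibitem[Ber72]{Ber} F. A. Berezin, \emph{Covariant and contravariant symbols of operators}, Math. USSR-Izv. 6 (1972), 1117--1151.

\bibitem[FM92]{FM} I. Fonseca and S. M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. 23 (1992), 1081--1098.

\bibitem[FLLS13]{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{A positive density analogue of the Lieb--Thirring inequality}, Duke Math. J. 162 (2013), 435--495.

\bibitem[GL86]{GL} D. Gogny and P.-L. Lions, \emph{Hartree--Fock theory in nuclear physics}, RAIRO Mod\'el. Math. Anal. Num\'er. 20 (1986), 571--637.

\bibitem[GLR25]{GLR} D. Gontier, S. Lahbabi and S. Rota Nodari, \emph{Existence and non-existence of minimizers for a multi-particle model with concave nonlinearity}, arXiv:2509.04952.

\bibitem[GLN21]{GLN} D. Gontier, M. Lewin and F. Q. Nazar, \emph{The nonlinear Schr\"odinger equation for orthonormal functions: existence of ground states}, Arch. Ration. Mech. Anal. 240 (2021), 1203--1254.

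\bibitem[Lew11]{Lew} M. Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.

\bibitem[LR20]{LR} M. Lewin and S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 197.

\bibitem[LY83]{LY} P. Li and S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. 88 (1983), 309--318.

\bibitem[LT76]{LT} E. H. Lieb and W. E. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem[Lio84]{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, I and II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

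\bibitem[Mag12]{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[Mod87]{Mod} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.

\bibitem[RS26]{RS} L. Read and M. R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.

\bibitem[RBNV06]{RBNV} P.-G. Reinhard, M. Bender, W. Nazarewicz and T. Vertse, \emph{From finite nuclei to the nuclear liquid drop: leptodermous expansion based on self-consistent mean-field theory}, Phys. Rev. C 73 (2006), 014309.

\bibitem[Rum11]{Rum} M. Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. 160 (2011), 567--597.

\end{thebibliography}

\end{document}
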